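# A short proof of unboundedness in a model of urban crime, for every positive mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest and Heihoff proved that the criminal density in the model of Short et al. can become arbitrarily large in arbitrarily short time, provided criminals move fast and their total mass is large. We give a short proof with an explicit initial datum. It rests on two applications of the maximum principle and one energy identity. The proof also removes the largeness condition on the mass, which answers a question of Fuest and Heihoff.

## 1. Introduction

Throughout, $n\ge3$, $R>0$, $\chi>0$, $\Omega=B_R(0)\subset\mathbb R^n$, $r=|x|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For $\varepsilon\in(0,1)$ we consider the following version of the crime model of Short et al. [11]:

$$
\begin{cases}
u_t=\frac1\varepsilon\Delta u-\frac\chi\varepsilon\nabla\cdot\left(\frac uv\nabla v\right)-\varepsilon uv, & x\in\Omega,\ t>0,\\
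v_t=\Delta v-v+uv, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Omega.
\end{cases}\tag{1}
$$

**Theorem.** *Let $m_0>0$ and $T>0$ be arbitrary. There is $\delta\in(0,T]$, depending only on $n,R,\chi,m_0,T$, such that the positive function $v_0\in C^\infty(\overline\Omega)$ given by*

$$
v_0=(\delta+\psi)^{-\frac5{4\chi}},\qquad \psi=1-\Big(1-\frac{r^2}{R^2}\Big)^3,\tag{2}
$$

*has the following property. Let $u_0\in C^0(\overline\Omega)$ be nonnegative with $\int_\Omega u_0\ge m_0$. Then for $\varepsilon\in(0,1)$ there are $T_\varepsilon\in(0,T]$ and classical solutions $u_\varepsilon\ge0$, $v_\varepsilon>0$ of (1) in $C^0(\overline\Omega\times[0,T_\varepsilon))\cap C^{2,1}(\overline\Omega\times(0,T_\varepsilon))$ such that*

$$
\lim_{\varepsilon\searrow0}\ \sup_{0<t<T_\varepsilon}\|u_\varepsilon(\cdot,t)\|_p=\infty\qquad\text{for all }p\in(\tfrac n2,\infty].\tag{3}
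$$

*In particular, for each $M>0$ and all sufficiently small $\varepsilon$, we have $u_\varepsilon>M$ somewhere in $\Omega\times(0,T_\varepsilon)$.*

### Previous results

Fuest and Heihoff [5, Theorem 1.1] proved this for some sufficiently large $m_0$ and some positive $v_0\in W^{1,\infty}(\Omega)$, with $\limsup$ in place of $\lim$. They asked whether the mass condition can be removed. Theirs is the only proof I know of; see [9] for a recent account of the literature.

Following Winkler's work on the logarithmic Keller–Segel system [14], they argue by contradiction. If $u_\varepsilon$ stays bounded, a subsequence of $e^tv_\varepsilon$ converges to a solution of

$$
w_t=\Delta w+k(t)\,w^{\chi+1},\qquad k(t)=\frac{m}{\int_\Omega w^\chi},\qquad \partial_\nu w=0,\qquad w(\cdot,0)=v_0,\tag{4}
$$

where $m=\int_\Omega u_0$. They then prove blow-up in (4) for large $m$ by the method of Friedman and McLeod [4], as adapted to nonlocal problems in [6] and [10, §44.2].

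Diffusion-induced blow-up is also known for related equations with sources $w^\alpha/(\int_\Omega w^\beta)^\gamma$ [7, 3]. Those results exclude the case $\beta\gamma=\alpha-1$ that occurs in (4).

### What is new

The theorem contains [5, Theorem 1.1] and extends it to every $m_0>0$. We keep the reduction to (4) and the idea of a Friedman–McLeod function, and simplify the proof in three ways.

1. **No boundary estimates.** The Friedman–McLeod function of [5] lives on $(0,R/2)$. Controlling it at $R/2$ requires a strong maximum principle argument and localized energy estimates that are uniform in $m$ [5, Lemmas 3.5, 3.6]. Our function lives on $(0,R)$, and its weight is chosen to match (2). It therefore vanishes on the whole parabolic boundary.

2. **No auxiliary blow-up problem.** An explicit supersolution of the linear heat equation replaces the glued initial data and the semilinear blow-up result imported from [10] in [5, Lemmas 3.3, 3.4]. No existence theory for (4) is needed.

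3. **No weak limit system.** One energy identity shows that $u_\varepsilon-mv_\varepsilon^\chi/\int_\Omega v_\varepsilon^\chi=O(\sqrt\varepsilon)$ in $L^2$. It replaces the construction of a weak elliptic–parabolic limit and its identification through the positivity and approximation arguments of [14], as in [5, Lemmas 2.5–2.9].

No result of [5] or [14] is used.

## 2. Standard tools

Let $Q=\Omega\times(0,\delta)$ and let $v_0$ be as in (2). Note that $\partial_\nu v_0=0$. We use three standard facts.

**(A) The Neumann heat semigroup** ([13, Lemma 1.3], [2, Lemma 2.1]). There is $\lambda>0$ such that, for $1\le p\le q\le\infty$ and $1<\rho<\infty$,

$$
\begin{aligned}
\|e^{t\Delta}\varphi\|_{W^{1,q}}&\le Ct^{-\frac12-\frac n2(\frac1p-\frac1q)}\|\varphi\|_p&&(0<t\le\delta),\\
\|e^{t\Delta}\nabla\cdot F\|_\infty&\le C\big(1+t^{-\frac12-\frac n{2\rho}}\big)e^{-\lambda t}\|F\|_\rho&&(t>0).
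\end{aligned}
$$

The second estimate holds for $C^1$ fields with $F\cdot\nu=0$ on $\partial\Omega$, and extends to $L^\rho$ by density.

**(B) Local existence.** For nonnegative $u_0\in C^0(\overline\Omega)$, problem (1) has a classical solution $u_\varepsilon\ge0$, $v_\varepsilon>0$ on a maximal interval $[0,T^*_\varepsilon)$. It is continuous in time with values in $C^0(\overline\Omega)\times W^{1,2n}(\Omega)$, and it is $C^{2,1}$ on $\overline\Omega\times(0,T^*_\varepsilon)$. If $T^*_\varepsilon<\infty$, then

$$
\|u_\varepsilon\|_\infty+\|v_\varepsilon\|_{W^{1,2n}}+\|1/v_\varepsilon\|_\infty\quad\text{is unbounded on }[0,T_\varepsilon^*).
$$

This is the usual contraction argument based on (A); see [1, Lemma 3.1] and, for the crime model, [9, Lemma 2.1]. The fixed factor $1/\varepsilon$ only rescales time in the first semigroup.

**(C) Linear parabolic regularity** ([8, Ch. II, §3 and Ch. IV, §§5, 9]). For $F\in L^\infty(Q)$, the problem

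$$
W_t=\Delta W+F,\qquad \partial_\nu W=0,\qquad W(\cdot,0)=v_0
$$

has a unique solution, and

$$
\|W\|_{W^{2,1}_{n+3}(Q)}+\|W\|_{C^{1/2,1/4}(\overline Q)}\le C\big(1+\|F\|_{L^\infty(Q)}\big).
$$

If $F\in C^{1/2,1/4}(\overline Q)$, then $W\in C^{2+1/2,\,1+1/4}(\overline Q)$.

By a *solution of (4) on $[0,\delta]$* we mean a positive solution in $C^{2+1/2,\,1+1/4}(\overline Q)$. By (C), every classical solution that is continuous and positive on $\overline Q$ belongs to this class.

## 3. Blow-up in the nonlocal problem

**Proposition 1.** *For each $m_0>0$ there is $\delta_0=\delta_0(n,R,\chi,m_0)>0$ with the following property. If $0<\delta\le\delta_0$ and $m\ge m_0$, then (4) with the datum (2) has no solution on $[0,\delta]$.*

The exponent $\frac54$ in (2) is chosen because $1<\frac54<\frac n2$. The upper bound makes $\psi^{-5/4}$ integrable. The lower bound lets the source term dominate, however small $m_0$ is.

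*Proof.* **Step 0: constants.** Put

$$
A=\frac3{R^2},\qquad \mu=\frac{(n+4)^2}{2R^2},\qquad z=1-\frac{r^2}{R^2},\qquad L=\partial_r^2+\frac{n-1}r\partial_r-\frac{n-1}{r^2}.
$$

Then $(\Delta\varphi)_r=L\varphi_r$ for radial $\varphi$. The function $\psi=1-z^3=(1-z)(1+z+z^2)$ satisfies

$$
\frac{r^2}{R^2}\le\psi\le Ar^2,\qquad \psi_r=2Arz^2\ge0,\qquad \psi_{rr}\le2A.\tag{5}
$$

Differentiating $\Delta\psi=2A\big((n+4)z^2-4z\big)$ gives

$$
L\psi_r+\mu\psi_r=\frac{3r}{R^4}\big((n+4)z-4\big)^2\ge0.\tag{6}
$$

By (5) and $n\ge3$, the integral $I=\int_\Omega\psi^{-5/4}$ is finite. Define

$$
\kappa=\frac{m_0}{2I},\qquad b=1+\frac5{4\chi},\qquad \Lambda=\mu+\sup_{\xi\ge0}\Big(4Ab\,\xi-\frac{\chi\kappa}5\,\xi^{5/4}\Big)<\infty,
$$

and

$$
\delta_0=\min\Big\{\frac1{2\Lambda},\ \frac{(\chi\kappa)^4}{(1+(2n+1)A)^5}\Big\}.
$$

Suppose that $w$ solves (4) on $[0,\delta]$, where $\delta\le\delta_0$ and $m\ge m_0$. The difference between $w$ and any rotation of $w$ solves a homogeneous linear Neumann problem with bounded coefficients and zero initial value. Hence $w$ is radial. Interior Schauder theory for the differentiated equation gives $w_r\in C^{2,1}((0,R)\times(0,\delta])$. Finally, for $\theta>0$ the chain rule gives

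$$
(\partial_t-\Delta)w^{-\theta}=-\Big(1+\frac1\theta\Big)\frac{|\nabla (w^{-\theta})|^2}{w^{-\theta}}-\theta k\,w^{\chi-\theta}.\tag{7}
$$

**Step 1: $k>\kappa$ on $[0,\delta]$.** Let $g=w^{-4\chi/5}$, so that $w^\chi=g^{-5/4}$ and $g(\cdot,0)=\delta+\psi$. In particular, $k(0)>m_0/I=2\kappa$. If the claim fails, there is a first time $t_1\in(0,\delta]$ with $k(t_1)=\kappa$. On $[0,R]\times[0,t_1]$ set

$$
c=e^{-\Lambda t}\psi_r,\qquad J=g_r-c.
$$

Then $J$ is continuous and vanishes at $t=0$, at $r=0$ and at $r=R$.

By (7),

$$
g_t=\Delta g-b\frac{g_r^2}g-\frac{4\chi}5k\,g^{-1/4}.
$$

Differentiate in $r$, and substitute $g_{rr}=J_r+c_r$ in the derivative of the middle term. This gives

$$
(g_r)_t=Lg_r-\frac{2bg_r}gJ_r+Vg_r,\qquad V=\frac{bg_r^2}{g^2}-\frac{2bc_r}g+\frac\chi5k\,g^{-5/4}.
$$

The function $V$ is bounded. Since $c_r\le2A$ and $k\ge\kappa$ up to time $t_1$, the definition of $\Lambda$ with $\xi=1/g$ shows that $\Lambda+V\ge\mu$. Using $c_t=-\Lambda c$, $c\ge0$ and (6), we obtain

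$$
J_t-LJ+\frac{2bg_r}gJ_r-VJ=Lc+(\Lambda+V)c\ \ge\ Lc+\mu c\ \ge\ 0.\tag{8}
$$

It follows that $J\ge0$. Indeed, take $\ell>\sup V$. A negative minimum of $e^{-\ell t}J$ would lie in $(0,R)\times(0,t_1]$. There the left side of (8) would be at most $(\ell-V+\frac{n-1}{r^2})J<0$, which is impossible.

Integrating $J\ge0$ in $r$ and using $g(0,t_1)>0=\psi(0)$, we get $g(\cdot,t_1)\ge e^{-\Lambda t_1}\psi$. Since $\Lambda t_1\le\frac12$,

$$
\int_\Omega w^\chi(\cdot,t_1)\le e^{5/8}I<2I.
$$

Thus $k(t_1)>\kappa$, a contradiction.

**Step 2: a barrier.** By (7) with $\theta=\chi$ and Step 1, the function $H=w^{-\chi}+\chi\kappa t$ satisfies $H_t\le\Delta H$ and $\partial_\nu H=0$. Let

$$
G=\delta+A\big(r^2+(2n+1)t\big).
$$

Since $G\ge Ar^2$,

$$
(\partial_t-\Delta)G^{5/4}=\frac54\,G^{1/4}\Big(A-\frac{A^2r^2}G\Big)\ge0.
$$

Moreover, $\partial_\nu G^{5/4}>0$ on $\partial\Omega$, and $H(\cdot,0)=(\delta+\psi)^{5/4}\le G^{5/4}(\cdot,0)$ by (5). The maximum principle gives $H\le G^{5/4}$ on $\overline Q$. At $x=0$, $t=\delta$ this yields

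$$
\chi\kappa\delta<H(0,\delta)\le\big(1+(2n+1)A\big)^{5/4}\delta^{5/4}\le\chi\kappa\delta,
$$

where the last inequality uses $\delta\le\delta_0$. This contradiction proves the proposition. ∎

## 4. The limit $\varepsilon\to0$

**Proposition 2.** *Let $\delta>0$, let $v_0$ be given by (2), and let $u_0\in C^0(\overline\Omega)$ be nonnegative with $m=\int_\Omega u_0>0$. Suppose that there are $p\in(\frac n2,n]$ and $K>0$ such that, along a sequence $\varepsilon\to0$, the solutions from (B) satisfy*

$$
\|u_\varepsilon(\cdot,t)\|_p\le K\qquad\text{for }0<t<\min\{\delta,T^*_\varepsilon\}.
$$

*Then (4) has a solution on $[0,\delta]$.*

*Proof.* Put $w_\varepsilon=e^tv_\varepsilon$. We drop the index $\varepsilon$ until Step 3. The equations become

$$
\varepsilon u_t=\Delta u-\chi\nabla\cdot\Big(\frac uw\nabla w\Big)-\varepsilon^2uv,\qquad w_t=\Delta w+uw.
$$

Comparison and integration give

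$$
w\ge\min v_0>0,\qquad \int_\Omega u(\cdot,t)=m-\varepsilon\int_0^t\!\!\int_\Omega uv\le m.\tag{9}
$$

**Step 1: uniform bounds.** This is the usual passage from $L^p$ to $L^\infty$ (compare [1, Lemma 3.2]). We carry it out to check that it is uniform in $\varepsilon$. We work on $[0,t']$ with $t'<\min\{\delta,T^*_\varepsilon\}$. Constants are independent of $\varepsilon$ and $t'$.

Let $N(t)=\|w(\cdot,t)\|_{W^{1,2p}}$ and $\sigma=\frac12+\frac n{4p}<1$. Since $2p>n$, we have $\|uw\|_p\le K\|w\|_\infty\le CN$. Applying (A) to

$$
w(t)=v_0+\int_0^te^{(t-s)\Delta}(\Delta v_0+uw)\,ds
$$

gives

$$
N(t)\le C_1+C_1\int_0^t(t-s)^{-\sigma}N(s)\,ds.
$$

Choose $\ell>0$ with $C_1\int_0^\infty s^{-\sigma}e^{-\ell s}\,ds\le\frac12$. Multiplying by $e^{-\ell t}$ and taking the supremum over $[0,t']$, we find

$$
\|w(\cdot,t)\|_{W^{1,2p}}\le2C_1e^{\ell\delta}.\tag{10}
$$

Next fix $\rho\in(n,2p)$, put $\eta=\frac1\rho-\frac1{2p}\in(0,1)$, and let $U=\max_{\overline\Omega\times[0,t']}u$. By Hölder's inequality, (9) and (10),

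$$
\Big\|\frac uw\nabla w\Big\|_\rho\le C\|u\|_{1/\eta}\le Cm^\eta U^{1-\eta}.
$$

In Duhamel's formula for $u$ we discard the nonpositive source, apply (A), and substitute $\tau=(t-s)/\varepsilon$:

$$
\begin{aligned}
u(\cdot,t)&\le\|u_0\|_\infty+\frac\chi\varepsilon\int_0^t\Big\|e^{\frac{t-s}\varepsilon\Delta}\nabla\cdot\Big(\frac uw\nabla w\Big)\Big\|_\infty ds\\
&\le\|u_0\|_\infty+CU^{1-\eta}\int_0^\infty\big(1+\tau^{-\frac12-\frac n{2\rho}}\big)e^{-\lambda\tau}\,d\tau.
\end{aligned}
$$

The integral is finite because $\rho>n$. Hence $U\le C+CU^{1-\eta}$, and so $U\le C$.

In particular, $u$ is bounded in $L^n$, so the bound (10) also holds with $p=n$. By (B), $T^*_\varepsilon>\delta$. Applying (C) with $F=uw$, we conclude that

$$
u+w+\frac1w\le C\ \text{ on }\overline Q,\qquad \|w\|_{W^{2,1}_{n+3}(Q)}+\|w\|_{C^{1/2,1/4}(\overline Q)}\le C.\tag{11}
$$

**Step 2: the energy identity.** Put $a=w^\chi$ and $f=u/a$. The first equation takes the Fokker–Planck form

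$$
\varepsilon u_t=\nabla\cdot(a\nabla f)-\varepsilon^2uv,\qquad\partial_\nu f=0.
$$

We use its standard quadratic entropy $\int_\Omega u^2/a$. From $(u^2/a)_t=2fu_t-f^2a_t$ and (11),

$$
\varepsilon\frac d{dt}\int_\Omega\frac{u^2}a+2\int_\Omega a|\nabla f|^2=-\varepsilon\int_\Omega f^2a_t-2\varepsilon^2\int_\Omega fuv\le C\varepsilon\int_\Omega|w_t|.
$$

Integrating in time and using (11) again gives $\iint_Q|\nabla f|^2\le C\varepsilon$.

Let $\bar f(t)$ be the mean of $f(\cdot,t)$ over $\Omega$. By Poincaré's inequality,

$$
\|u-\bar fa\|_{L^2(Q)}\le C\sqrt\varepsilon.
$$

By (9) and (11), $|\int_\Omega u-m|\le C\varepsilon$. Integrating $u-\bar fa$ over $\Omega$ therefore gives $\|m-\bar f\int_\Omega a\|_{L^2(0,\delta)}\le C\sqrt\varepsilon$. Since $a/\int_\Omega a$ is bounded, these two $L^2$ estimates imply

$$
\Big\|u-\frac{m\,w^\chi}{\int_\Omega w^\chi}\Big\|_{L^2(Q)}\le C\sqrt\varepsilon.\tag{12}
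$$

**Step 3: the limit.** By (11), a subsequence of $w_\varepsilon$ converges uniformly on $\overline Q$, and weakly in $W^{2,1}_{n+3}(Q)$, to a positive function $w\in C^{1/2,1/4}(\overline Q)$. The initial and boundary conditions pass to the limit. By (12),

$$
u_\varepsilon w_\varepsilon\to F:=\frac{m\,w^{\chi+1}}{\int_\Omega w^\chi}\qquad\text{in }L^2(Q).
$$

Thus $w_t=\Delta w+F$. Since $F\in C^{1/2,1/4}(\overline Q)$, (C) shows that $w$ is a solution of (4) on $[0,\delta]$. ∎

## 5. Proof of the theorem

Let $\delta=\min\{T,\delta_0\}$, with $\delta_0$ from Proposition 1, and define $v_0$ by (2). This choice does not depend on $u_0$. Given $u_0$ with mass $m\ge m_0$, take the solutions from (B) and set $T_\varepsilon=\min\{\delta,T^*_\varepsilon\}\in(0,T]$.

Suppose that (3) fails for some $p>\frac n2$. Then $\sup_{0<t<T_\varepsilon}\|u_\varepsilon(\cdot,t)\|_p$ is bounded along a sequence $\varepsilon\to0$. By Hölder's inequality we may assume $p\le n$. Proposition 2 then gives a solution of (4) on $[0,\delta]$, contradicting Proposition 1.

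This proves (3). The last assertion of the theorem is the case $p=\infty$. ∎
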